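\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\noi}{\vspace{10pt}\noindent}
\newcommand{\eq}[1]{eq.~\eqref{#1}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\large\bf Classification of Polynomial Poisson Structures}\\[8pt]
{\large\bf of the Toda Type Discrete Hierarchy}
\end{center}

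\begin{abstract}
We determine all linear and quadratic Poisson brackets that generate the
discrete Toda type hierarchy from its trace charges. This solves a problem
left open by Aratyn and Bering. Their quadratic family is complete for generic
$R$-matrices of their class, but further brackets of Jordanian type appear at
special values, including that of Kupershmidt. We also find all gauge
invariant cubic brackets, and we prove that no polynomial fourth or higher
Poisson structure exists on the infinite lattice or on six or more sites.
The same holds for the full Kostant--Toda lattice on four or more sites.
\end{abstract}

\noi
PACS number(s): 02.30.Ik, 02.20.Sv, 45.20.Jj.

\section{\sf Introduction: The Ambiguity Problem for the Lattice Hierarchy}

\noi
The discrete hierarchy \cite{kup} describes isospectral deformations of a
difference operator $\sum_k u_{x,x+k}\Delta^k$. In terms of the matrix
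$u=(u_{ij})$, its flows and conserved charges are
\be
\frac{\partial u}{\partial t_n}~=~X_n(u)~:=~[P_+(u^n),u]~,\qquad\qquad
H_m~=~\frac1m\,{\rm tr}(u^m)~, \label{lax}
\ee
where $P_+$ keeps the strictly upper triangular part and acts on the diagonal
in a prescribed way. Classical $R$-matrix theory supplies a linear, a quadratic
and a cubic Poisson bracket for these flows \cite{sts,or,lp}. Using a
construction of Suris \cite{suris}, Aratyn and Bering \cite{ab} showed that the
quadratic bracket $\{\cdot,\cdot\}_{R2}$ can be deformed by an arbitrary
skewsymmetric form $\omega$ on the diagonal matrices, without changing the
flows or spoiling the compatibility with the linear bracket. They left open the
classification of all such ambiguities.

\noi
To see that there is more to be found, let $P_+$ be the projection onto the
weakly upper triangular matrices, as in Ref.~\cite{kup}. Fix a site $k$, and
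put $h=e_{kk}-e_{k+1,k+1}$ and $x=e_{k,k+1}$. We shall see that
\be
\{u_{ij},u_{mn}\}_{R2}+c\,\big([h,u]_{ij}\,[x,u]_{mn}-[x,u]_{ij}\,[h,u]_{mn}\big)
\label{example}
\ee
is a Poisson bracket for every $c\in\C$, that it generates the same flows, and
that it is compatible with the linear and the cubic bracket. For $c\neq0$ it
lies outside the family of Ref.~\cite{ab}.

\noi
A second question is whether the list of three brackets can be continued. The
finite tridiagonal Toda lattice has polynomial brackets of every degree
\cite{dam,fg}, and Lax equations on commutative Poisson algebras also carry an
infinite family \cite{li}. For the full Kostant--Toda lattice, the construction
by master symmetries stops after three brackets \cite{dam,dps}, which does not
rule out other constructions. Later work derives $R$-theoretic brackets from
multiplicative Poisson vertex algebras \cite{dkvw} or by Poisson reduction
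\cite{fj}, and applies the Suris construction to further hierarchies
\cite{yang}. These constructions rest on sufficient conditions for the Jacobi
identity within an ansatz. Here we make no ansatz and obtain necessary
conditions. We are not aware of an earlier classification or non-existence
proof of this kind for \eq{lax}.

\noi
The paper is organized as follows. The rest of this Section fixes the notation
and states the main results. In Section~\ref{s:eig} we pass to eigenvalues and
eigenvectors. Section~\ref{s:two} classifies the linear and quadratic brackets.
In Section~\ref{s:high} the Jacobi identity for the higher brackets is reduced
to a dynamical Yang--Baxter equation, which has no admissible solution beyond
the third bracket. Section~\ref{s:inf} carries the results over from finite
lattices to the infinite lattice. Appendix~\ref{a:kup} treats the Kupershmidt
reduction, Appendix~\ref{a:aux} proves three auxiliary facts, and
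Appendix~\ref{a:22} shows by a $2\times2$ example that a lower bound on the
number of sites is needed.

\subsection{\sf Hamiltonian Formulation}

\noi
The lattice is $\{1,\ldots,N\}$ or $\Z$. In the latter case we write
$N=\infty$. Let $\cA$ be the algebra of complex matrices with finitely many
non-zero entries, with matrix units $e_{ij}$ and bilinear form
$\la a,b\ra={\rm tr}(ab)$. We use the whole class of $R$-matrices of
Ref.~\cite{ab},
\be
R(e_{ij})~=~\varepsilon(j-i)\,e_{ij}+\delta_{i,j}\sum_m\nu_{i,m}\,e_{mm}~,
\qquad\quad P_\pm~=~\tfrac12({\bf 1}\pm R)~,
\ee
where $\varepsilon$ is the sign function, $\varepsilon(0)=0$, and $\nu$ is any
matrix with finitely many non-zero entries in each row and column. The
$R$-matrix is {\em local} if $\nu_{i,m}=\nu_i\delta_{i,m}$. The Kupershmidt
value is $\nu_i\equiv1$. The modified Yang--Baxter equation holds in the form
\be
P_\pm[a,b]_R~=~\pm[P_\pm a,P_\pm b]~,\qquad\quad
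[a,b]_R~:=~\tfrac12[Ra,b]+\tfrac12[a,Rb]~. \label{myb}
\ee
Define bivectors $\pi_{Rp}$ by
\be
\{f_1,f_2\}_{Rp}~=~\tfrac12\la[u,\nabla f_1],R\,\chi_p(\nabla f_2)\ra
-(1\leftrightarrow2)~, \label{rp}
\ee
where $\chi_3(a)=uau$, and $\chi_p(a)=\frac12(u^{p-1}a+au^{p-1})$ for $p\neq3$.
We use the known fact that $\pi_{R1}$, $\pi_{R2}$ and $\pi_{R3}$ are mutually
compatible Poisson structures for every $\nu$ \cite{or,lp,ab}. For $p\geq4$,
$\pi_{Rp}$ only serves as a reference bivector.

\noi
By a {\em $p$'th Poisson structure} we mean any Poisson bivector $\pi$ with
polynomial components $\pi_{ij,kl}=\{u_{ij},u_{kl}\}$ that satisfies the
Hamiltonian equations of Ref.~\cite{ab},
\be
\{f,H_m\}~=~\frac{\partial f}{\partial t_{m+p-2}}~,\qquad\qquad m\geq2~.
\label{ham}
\ee
Neither homogeneity nor compatibility with another bracket is assumed. For
$N=\infty$, let $\cA_J$ denote the matrices supported on $J\times J$, where $J$
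is a finite interval. We then require that each $\pi_{ij,kl}$ is polynomial on
each $\cA_J$, and that for fixed $i,j,J$ only finitely many $\pi_{ij,kl}$ are
non-zero on $\cA_J$. This makes the sums in the Jacobi identity finite.

\noi
Conjugations of $u$ by diagonal matrices are called {\em gauge transformations}.
They preserve $X_n$, $H_m$ and $\pi_{Rp}$. We write $D_x$ for the vector field
$u\mapsto[x,u]$, and $(V\wedge W)(f_1,f_2)=Vf_1\,Wf_2-Wf_1\,Vf_2$.

\subsection{\sf Main Results}

\noi
Let $\fg$ denote the matrices modulo multiples of the identity, and
$\fh\subset\fg$ the diagonal ones. We regard $\Omega\in\wedge^2\fg$ as a
skewsymmetric form $\Omega(a,b)=\la\Omega a,b\ra$ on traceless matrices,
allowing infinite sums if $N=\infty$. As in Ref.~\cite{ab}, it defines a
bivector $\pi_\Omega$,
\be
\{f_1,f_2\}_\Omega~=~\Omega\big([u,\nabla f_1],[u,\nabla f_2]\big)~,\qquad\quad
\pi_{x\wedge y}~=~D_x\wedge D_y~.
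\ee
The classical Yang--Baxter equation for $\Omega$ reads
\be
[\![\Omega,\Omega]\!](a,b,c)~:=~\la a,[\Omega b,\Omega c]\ra+{\rm cyclic}~=~0~.
\label{cyb}
\ee
Put $h_k=e_{kk}-e_{k+1,k+1}$. To each label $r=(k,\pm)$ we attach a matrix unit
$x_r$, an element $\eta_r\in\fh$, and a linear form $w_r$ on the diagonal
matrices:
\be
x_{k,+}=e_{k,k+1}~,\quad x_{k,-}=e_{k+1,k}~,\qquad
\eta_{k,\pm}=P_\pm h_k~,\qquad w_{k,\pm}(y)=\la h_k,P_\mp y\ra~.
\ee
A label $r$ is {\em resonant} if $w_r=0$. A pair $r=(k,\pm)$, $s=(k+1,\pm)$
with equal signs is {\em resonant} if $w_r+w_s=0$ and $\eta_r=\eta_s$ in $\fh$.
The following statements include the case $N=\infty$.

\begin{itemize}
\item[{\bf A.}] \underline{1st and 2nd structure, $N\geq3$:}
The only 1st Poisson structure of degree at most one is $\pi_{R1}$. The 2nd
Poisson structures of degree at most two are precisely the
$\pi_{R2}+\pi_\Omega$, where
\be
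\Omega~=~\omega+\sum_{r~{\rm resonant}}c_r\,\eta_r\wedge x_r
+\sum_{(r,s)~{\rm resonant}}c_{rs}\,
\big(x_r\wedge x_s+\eta_r\wedge[x_r,x_s]_R\big) \label{omega}
\ee
satisfies \eq{cyb}, with $\omega\in\wedge^2\fh$ and $c_r,c_{rs}\in\C$. Each of
them is compatible with $\pi_{R1}$, $\pi_{R2}$ and $\pi_{R3}$.

\item[{\bf B.}] \underline{Local $R$-matrices, $N\geq4$:}
The solutions in A are exactly
\be
\begin{split}
&\Omega~=~\omega+\sum_{\nu_k=\nu_{k+1}=1}c_k\,h_k\wedge e_{k,k+1}
+\sum_{\nu_k=\nu_{k+1}=-1}c_k\,h_k\wedge e_{k+1,k}~,\\
&c_k\,c_{k+1}~=~0~,\qquad\qquad c_k\,\omega(h_k,\cdot\,)~=~0~,
\end{split}\label{local}
\ee
where $c_k=0$ if $k$ occurs in neither sum.

\item[{\bf C.}] \underline{3rd structure, $N\geq4$:}
The gauge invariant 3rd Poisson structures of degree at most three are
precisely
\be
\pi_{R3}+X_1\wedge D_d+\pi_\omega~,\qquad\qquad d\in\fh~,\quad
\omega\in\wedge^2\fh~. \label{cubic}
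\ee
For $N=\infty$, $d$ is an arbitrary diagonal sequence.

\item[{\bf D.}] \underline{Higher structures:}
Let $p\geq4$. For $N\geq6$ there is no $p$'th Poisson structure, of any degree
and for any $\nu$. For $N=4,5$ there is no gauge invariant one. The full
Kostant--Toda lattice with $4\leq N<\infty$ has no $p$'th Poisson structure.
\end{itemize}

\noi
For generic $\nu$ nothing is resonant, so the family $\Omega=\omega$ of
Ref.~\cite{ab} is complete. For constant local $\nu$ it also contains every
translation invariant solution, since $c_kc_{k+1}=0$. The example
\eqref{example} is the simplest new member of \eq{local}. The two extra types
of terms in \eq{omega} are familiar as the Jordanian and extended Jordanian
solutions of \eq{cyb}, cf.\ Ref.~\cite{klm}; it is their role in the hierarchy
that is new. We do not classify cubic brackets without gauge invariance, and we
make no claim about $p\geq4$ in the cases with $3\leq N\leq5$ not listed in D.

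\section{\sf Eigenvector Formalism}
\label{s:eig}

\noi
Until Section~\ref{s:inf} the lattice is finite. Let $G={\rm PGL}_N(\C)$, with
diagonal torus $T$ and upper and lower triangular subgroups $B_\pm$. Let
$\Lambda$ be the set of diagonal matrices $\lambda$ with distinct entries
$\lambda_i$. The map $u=g\lambda g^{-1}$ is a covering of the matrices with
simple spectrum by $G/T\times\Lambda$. We abbreviate $\hat y=gyg^{-1}$ and
$\partial_i=\partial/\partial\lambda_i$.

\subsection{\sf Two Commuting Actions}

\noi
The factorization method \cite{sts} suggests splitting the left invariant
vector field $y^L=gy$ on $G$ as
\be
y^L~=~y^++y^-~,\qquad\qquad y^\pm~:=~P_\pm(\hat y)\,g~,\qquad y\in\cA~.
\ee
The field $D_x$ lifts to $xg$. For matrix valued functions $A,B$ on $G$ one has
$[Ag,Bg]=(A\cdot B-B\cdot A-[A,B])g$, where $A\cdot B$ is the derivative of $B$
along $Ag$, and $A\cdot\hat y=[A,\hat y]$. Together with \eq{myb} this gives
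\be
[y^\pm,z^\pm]=[y,z]^\pm~,\qquad [y^+,z^-]=0~,\qquad
[y^\pm,D_x]=\pm\big(\rho(\hat y)x\big)g~, \label{comm}
\ee
where the operator $\rho(y)$ on $\fg$ is
\be
\rho(y)x~:=~P_+[y,x]-[P_+y,x]~.
\ee
The flows become
\be
X_n~=~\sum_i\lambda_i^n\,E_i~,\qquad\qquad E_i~:=~e_{ii}^+~.
\ee
On functions of $u$ one also has $E_i=-e_{ii}^-$.

\noi
Write $\nabla f=\sum f_{ij}\hat e_{ij}$. Then $\partial_if=f_{ii}$,
$e_{ji}^Lf=(\lambda_i-\lambda_j)f_{ij}$, and
$\la[u,\nabla f],R\hat e_{ij}\ra=(e_{ij}^+-e_{ij}^-)f$. When these are inserted
in \eq{rp}, the terms that mix $+$ and $-$ cancel, and
\be
\pi_{Rp}~=~\sum_iE_i\wedge\cD_i
+\sum_{i<j}\frac{\chi_p(\lambda_i,\lambda_j)}{\lambda_i-\lambda_j}
\big(e_{ij}^+\wedge e_{ji}^+-e_{ij}^-\wedge e_{ji}^-\big)~,\qquad
\cD_i:=\lambda_i^{p-1}\partial_i~. \label{rpeig}
\ee
Here $\chi_p(\lambda_i,\lambda_j)$ is the eigenvalue of $\chi_p$ on
$\hat e_{ij}$. It follows from \eq{rpeig} and \eq{comm} that every $\pi_{Rp}$
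satisfies \eq{ham} and is invariant under all the flows.

\subsection{\sf Ambiguities}

\noi
Call a polynomial bivector $\delta$ an {\em ambiguity} if
$\delta(\cdot,H_m)=0$ and the Lie derivative of $\delta$ along $X_n$ vanishes,
for all sufficiently large $m$ and $n$. A Poisson structure is invariant under
its Hamiltonian flows. Hence $\delta=\pi-\pi_{Rp}$ is an ambiguity for every
$p$'th Poisson structure $\pi$.

\noi
By inverting a Vandermonde matrix and using continuity, one sees that an
ambiguity annihilates every $d\lambda_i$. It is therefore a family of regular
bivectors $\delta_\lambda$ on $G/T$. For the same reason, each $\delta_\lambda$
is invariant under each $E_i$. The homogeneous components of an ambiguity, and
its components of definite gauge weight, are again ambiguities.

\section{\sf 1st and 2nd Poisson Brackets}
\label{s:two}

\noi
In this Section $N\geq3$, and $\equiv$ denotes equality in $\fg$.

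\subsection{\sf Quadratic Bivectors that Annihilate the Charges}

\noi
We claim that a homogeneous quadratic bivector $\delta$ that annihilates all
$dH_m$ has the form
\be
\delta(f_1,f_2)~=~\{f_1,f_2\}_\Omega
+\la\,\ell(u)\,u+c\,u^2,[\nabla f_1,\nabla f_2]\,\ra \label{tangent}
\ee
for some $\Omega\in\wedge^2\fg$, a linear form $\ell$ and a constant $c$.

\noi
To prove this, we use Dixmier's theorem \cite{dix}: a polynomial vector field
on ${\rm sl}_N$ that annihilates the invariant polynomials equals $[u,F(u)]$
with $F$ polynomial. It extends to $\cA$ by treating ${\rm tr}\,u$ as a
parameter. So the value of $\delta$ on gradients $a,b$ is
$\la[u,L(a,u)],b\ra$ with a bilinear map $L$, and skewsymmetry says
\be
\la L(a,u),[a,u]\ra~=~0~. \label{syz}
\ee
If $u$ has simple spectrum and commutes with $a$, then $a$ is a combination of
the $\nabla H_m$, so $[u,L(a,u)]=0$. Thus $L(\ft,\ft)\subseteq\ft$ for every
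Cartan subalgebra $\ft\subset\cA$.\footnote{The analysis of this condition
below is a bilinear analogue of Bre\v{s}ar's description of commuting traces
\cite{bre}.}

\noi
Let $y=vw^T$ and $y'=v'w'^T$ be orthogonal idempotents. The Cartan subalgebras
that contain both intersect in the span of $y,y',{\bf 1}$. Hence
$L(y,y')\equiv\alpha y+\beta y'$. Projectively, such pairs are dense in the
product of the two smooth varieties $\{w^Tv'=0\}$ and $\{w'^Tv=0\}$. On this
product, $y$ and $y'$ are independent in $\fg$ unless they are proportional,
which happens in codimension $2N-3\geq3$. So $\alpha$ extends to a global
section of degree $(0,0,1,1)$ in $(v,w,v',w')$. In other words,
$\alpha=\ell(y')$ with $\ell$ linear, and similarly $\beta=\ell'(y)$. After
subtracting $\ell(u)a+\ell'(a)u$ from $L$, we have $L(y,y')\equiv0$.

\noi
Now $L(y,y)\equiv L(y,{\bf 1})$. The latter lies in every Cartan subalgebra
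that contains $y$, so $L(y,{\bf 1})\equiv2cy$. The factor $c$ is a regular
function on the projective variety $\PP^{N-1}\times\PP^{N-1}$ of rank one
matrices, hence a constant. After also subtracting $c(au+ua)$, we have
$L(\ft,\ft)\equiv0$ for all $\ft$. The subtracted terms obey \eq{syz}, and they
produce the second term of \eq{tangent}.

\noi
Simultaneously diagonalizable pairs are dense among commuting pairs \cite{mt},
so $L\equiv0$ on commuting pairs. These span the kernel of the commutator map
$\cA\otimes\cA\to{\rm sl}_N$. Indeed, their span is a $G$-module that contains
the symmetric tensors and ${\bf 1}\wedge\cA$, and in the decomposition into
irreducible modules
\be
\wedge^2{\rm sl}_N~=~{\rm sl}_N\oplus V'\oplus V'' \label{wedge}
\ee
the highest weight vectors $e_{1N}\wedge e_{1,N-1}$ of $V'$ and
$e_{1N}\wedge e_{2N}$ of $V''$ come from commuting pairs. Therefore
$L(a,u)\equiv\Omega[a,u]$ for a linear map $\Omega:{\rm sl}_N\to\fg$. Every
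traceless matrix is a commutator, so \eq{syz} makes $\Omega$ skewsymmetric.
This proves \eq{tangent}.

\subsection{\sf Invariance under the Flows}

\noi
We next claim that the bivector \eqref{tangent} is an ambiguity if and only if
\be
\ell=0~,\qquad c=0~,\qquad \rho(y)\Omega=0\quad\mbox{for all }y\in\cA~,
\label{lin}
\ee
where $\rho(y)$ acts on $\wedge^2\fg$ as a derivation. Sufficiency follows from
\eq{comm}. For necessity, write
\be
\delta_\lambda~=~\pi_\Omega+\sum_{i<j}
\frac{\ell(u)+c(\lambda_i+\lambda_j)}{\lambda_i-\lambda_j}\,
e_{ij}^L\wedge e_{ji}^L~,\qquad\quad
\ell(u)=\sum_k\lambda_k\,\ell(\hat e_{kk})~.
\ee
Neither $\pi_\Omega$ nor $E_1$ depends on $\lambda$, so the residue at
$\lambda_1=\lambda_2$ is $E_1$-invariant. If this residue were non-zero, the
distribution spanned by $e_{12}^L$, $e_{21}^L$ and $\fh^L$ would be
$E_1$-invariant, and would contain $[E_1,e_{12}^L]=e_{12}^+$. Then
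$P_+\hat e_{12}$ would commute with $\hat e_{33}$ for all $g$. This fails for a
$g$ with $\hat e_{12}=e_{21}+e_{23}$ and $\hat e_{33}=e_{11}-e_{31}$. So the
residue vanishes. Its coefficient of $\lambda_3$ gives $\ell=0$, and then
$c=0$.

\noi
By \eq{comm}, invariance of $\pi_\Omega$ under $E_1$ means that the form
$\rho(\hat e_{11})\Omega$ vanishes on all pairs $\hat a,\hat b$ for which $a$
and $b$ have zero diagonal. Keep $y=\hat e_{11}$ fixed and vary $g$ in the
complementary block ${\rm GL}_{N-1}$. By Appendix~\ref{a:hollow}, the form then
vanishes on all pairs of traceless matrices orthogonal to $y$. Hence
$\rho(y)\Omega\in y\wedge\fg$, and by continuity this holds for all $y$ of rank
one. As $\rho(y)\Omega$ is linear in $y$, it defines a section of
$(\fg\otimes\cO)/\cO(-1,-1)$ on $\PP^{N-1}\times\PP^{N-1}$. Since
$H^1(\cO(-1,-1))=0$, the section comes from a constant $b\in\fg$. Thus
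$\rho(y)\Omega=y\wedge b$ for all $y\in\cA$.

\noi
Now let $y$ be diagonal. Then $\rho(y)$ annihilates $\fh$ and rescales each
$e_{ij}$. The $\wedge^2\fh$ component shows that the diagonal part of $b$ is
proportional to every $y\in\fh$. The $\fh\wedge e_{ij}$ component shows that
$b_{ij}\,y$ stays on a fixed line in $\fh$. As $\dim\fh\geq2$, we conclude that
$b=0$, which proves \eq{lin}.

\subsection{\sf Solution of the Linear Condition}

\noi
We claim that the solutions of $\rho(\cA)\Omega=0$ are given by \eq{omega}.
One has $\rho(y)x=-P_-[y,x]$ for strictly upper triangular $y$, and
$\rho(y)x=P_+[y,x]$ for strictly lower triangular $y$. In particular
$\rho(\cA)\fh=0$. If $y,z,z'$ have zero diagonal, then
$\la\rho(y)x,z\ra=\la x,[y,z]_R\ra$. The trilinear form $\Omega([y,z]_R,z')$ is
therefore symmetric in $z,z'$. It is also skewsymmetric in $y,z$, so it
vanishes. Consequently
\be
\Omega~=~\omega+\sum_{i\neq j}d_{ij}\wedge e_{ij}
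+\tfrac12\sum_{r,s}c_{rs}\,x_r\wedge x_s~,\qquad\quad
d_{ij}\in\fh~,\quad c_{rs}=-c_{sr}~.
\ee
Let $\bar r$ be the label $r$ with the opposite sign. For diagonal $y$ and
$s\neq r$ one finds
\be
\rho(y)x_r=w_r(y)x_r~,\quad \rho(x_{\bar r})x_r=-\eta_r~,\quad
\rho(x_{\bar r})x_s=0~,\quad \rho(x_{\bar r})[x_r,x_s]_R=x_s~. \label{table}
\ee
The last formula applies when $[x_r,x_s]_R\neq0$, that is, when $r$ and $s$ are
neighbours with equal signs. Then $[x_r,x_s]_R$ has the weight $w_r+w_s$ under
diagonal $y$. Let $d_r,d_{rs}\in\fh$ be the coefficients of $x_r$ and of
$[x_r,x_s]_R$ in the middle sum, with $d_{rs}=0$ if $[x_r,x_s]_R=0$. The
equations $\rho(x_{\bar r})\Omega=0$ and $\rho(y)\Omega=0$, $y$ diagonal, say
that $d_{ij}=0$ for $|i-j|\geq3$, and that
\be
d_r\wedge\eta_r=0~,\qquad d_{rs}=c_{rs}\eta_r=c_{rs}\eta_s~,\qquad
w_r\otimes d_r=0~,\qquad c_{rs}(w_r+w_s)=0~.
\ee
If $r=(k,\pm)$ is resonant, then $\la h_k,\eta_r\ra=2$, so $\eta_r\neq0$ and
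$d_r=c_r\eta_r$. Otherwise $d_r=0$. Suppose that $c_{rs}\neq0$ although
$[x_r,x_s]_R=0$. Then $\eta_r=0$, which gives $w_r(h_k)=2$ and $w_s(h_k)=0$,
contrary to $w_r+w_s=0$. So only the terms in \eq{omega} occur.

\noi
Conversely, these terms are annihilated by $\rho(e_{ij})$ for $|i-j|\leq1$, by
\eq{table}. For $|i-j|\geq2$, the operator $\rho(e_{ij})$ annihilates each
$x_r$ and sends $[x_r,x_s]_R$ to a multiple of $\eta_r+\eta_s=2\eta_r$. So it
annihilates them as well.

\subsection{\sf Jacobi Identity and Compatibility}

\noi
There are no ambiguities of degree $d<2$. If $\delta$ were a homogeneous one,
$H_1^{2-d}\delta$ would be a quadratic ambiguity, hence equal to some
$\pi_\Omega$. It would vanish for ${\rm tr}\,u=0$ and be invariant under
$u\to u+z{\bf 1}$, so it would be zero. This proves the uniqueness of
$\pi_{R1}$. It also shows that a 2nd Poisson structure of degree at most two
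equals $\pi_{R2}+\pi_\Omega$, with $\Omega$ as in \eq{omega}.

\noi
For such $\Omega$, the lift of $\pi_\Omega$ to $G\times\Lambda$ is invariant
under all $y^\pm$ and $\partial_i$, and it annihilates the $d\lambda_i$. By
\eq{rpeig}, its Schouten bracket with every $\pi_{Rp}$ vanishes. The Jacobi
identity for $\pi_{R2}+\pi_\Omega$ thus reduces to that for $\pi_\Omega$,
\be
[\![\Omega,\Omega]\!]\big([u,\nabla f_1],[u,\nabla f_2],[u,\nabla f_3]\big)
~=~0~. \label{jacom}
\ee
The three arguments are arbitrary matrices with zero diagonal in the eigenbasis
of $u$. Such triples are dense by Appendix~\ref{a:hollow}. Hence \eq{jacom} is
equivalent to \eq{cyb}, and Result A follows. The same density shows that
$\pi_\Omega$ determines $\Omega$.

\subsection{\sf Local $R$-Matrices}
\label{s:loc}

\noi
For local $\nu$, the label $(k,\pm)$ is resonant precisely when
$\nu_k=\nu_{k+1}=\pm1$, and then $\eta_{k,\pm}=h_k$. A resonant pair would need
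$\nu_k=\nu_{k+2}=\pm1$. But then
\be
\eta_r-\eta_s~=~e_{kk}-(1\pm\nu_{k+1})\,e_{k+1,k+1}+e_{k+2,k+2}~,
\ee
which is not a multiple of the identity for $N\geq4$. This gives the first line
of \eq{local}.

\noi
The contributions to $[\![\Omega,\Omega]\!]$ from different pairs of terms have
different gauge weights, so they must vanish separately. Each term has zero
bracket with itself, and terms with $|k-l|\geq2$ commute. The terms $k$ and
$k+1$ produce $c_kc_{k+1}\,h_k\wedge h_{k+1}\wedge[x_r,x_s]$ with a non-zero
coefficient, so $c_kc_{k+1}=0$. The term $k$ and $\omega$ produce a non-zero
multiple of $c_k\,(\omega h_k)\wedge h_k\wedge x_r$. Since
$\la\omega h_k,h_k\ra=0$, this vanishes if and only if $c_k\,\omega h_k=0$.
This proves Result B.

\section{\sf 3rd and Higher Poisson Brackets}
\label{s:high}

\noi
In this Section $N\geq4$ and $p\geq3$. It is well known that Toda flows become
torus actions on flag varieties \cite{efs,gs}. We use this to extend an
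ambiguity to a compact variety, on which there are only finitely many
independent bivectors.

\subsection{\sf A Pair of Flags}

\noi
Put $F_\pm=B_\mp\backslash G$ and $Z=F_+\times F_-$. The natural map $G\to Z$
is the quotient by the gauge group $T$, acting from the left. Its image is the
open set $Z^\circ$ of transverse pairs of flags. The field $y^\pm$ projects to
the right action of $y$ on $F_\pm$, and to zero on $F_\mp$.

\noi
Let $U\subset Z$ be the open set on which the diagonal right action of $\fh$ is
free. A non-zero element of $\fh$ has fixed points of codimension at least
$N-1$ in each factor, and only finitely many fixed point sets occur. So
$Z\setminus U$ has codimension at least $2(N-1)\geq6$. On $U$ we have the
$T\times T$ equivariant vector bundle
\be
\cQ~:=~\cT_Z/\fh~,
\ee
where $\cT$ denotes the tangent bundle. Over $Z^\circ\cap U$, it is the tangent
bundle of $G/T$ modulo the gauge fields $D_d$, $d\in\fh$. These fields commute
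with the flows. Bivectors on $G/T$ are therefore filtered, compatibly with the
flows, with successive quotients
\be
\wedge^2\cQ~,\qquad\quad\fh\otimes\cQ~,\qquad\quad\wedge^2\fh~. \label{filt}
\ee

\noi
\underline{Extension principle:} {\em A regular section of a tensor bundle of
$\cQ$ over $Z^\circ\cap U$ that is invariant under $\fh\oplus\fh$ extends to
$U$.} Indeed, as a rational section it is invariant under $T\times T$, and so
is each component of its polar divisor. Such a component is also a component of
$Z\setminus Z^\circ$, hence invariant under the diagonal subgroup $G$. These
two subgroups generate $G\times G$, which is transitive on $Z$. So there are no
poles.

\subsection{\sf Normal Form of a Gauge Invariant Bracket}

\noi
By the codimension bound, a vector bundle on $Z$ has the same $H^0$, $H^1$ and
$H^2$ on $U$ as on $Z$. Moreover $H^1(Z,\cT_Z)$, $H^1(Z,\cO)$ and $H^2(Z,\cO)$
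vanish \cite{bott}. The exact sequence
\be
0\to S^2\fh\otimes\cO\to\fh\otimes\cT_Z\to\wedge^2\cT_Z\to\wedge^2\cQ\to0
\ee
on $U$ then shows that every section of $\wedge^2\cQ$ lifts to a global
bivector on $Z$. Likewise every section of $\cQ$ lifts to a global vector
field. Invariant sections have invariant lifts, because $T\times T$ is
reductive. The global vector fields on a flag variety form $\fg$, and the
global bivectors form $\wedge^2\fg$ by Appendix~\ref{a:biv}. So the invariant
vector fields on $Z$ form $\fh\oplus\fh$, and the invariant bivectors are
spanned by $\wedge^2(\fh\oplus\fh)$ and the $e_{ij}^\pm\wedge e_{ji}^\pm$.

\noi
Let $\pi$ be a gauge invariant $p$'th Poisson structure. Apply the extension
principle to the image of $\delta_\lambda$ in $\wedge^2\cQ$, lift it, and add
\eq{rpeig}. On gauge invariant functions, $\pi$ then agrees with the bivector
\be
\Pi~=~\sum_iE_i\wedge\cD_i+r^+-r^-+\sum_{i<j<N}\beta_{ij}(\lambda)E_i\wedge E_j~,
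\qquad r^\pm=\sum_{i<j}\psi^\pm_{ij}(\lambda)\,e_{ij}^\pm\wedge e_{ji}^\pm~,
\label{normal}
\ee
on $Z\times\Lambda$. We set $\psi^\pm_{ji}=-\psi^\pm_{ij}$ and
$\psi^\pm_{ii}=0$.

\noi
A covector $df$ on $F_\pm$ is described by the matrix $a_{ij}=e^\pm_{ij}f$. The
covectors at one point form the nilradical of a Borel subalgebra, and every
nilradical occurs. So a set of matrices can be realized at one point if and
only if it generates a nilpotent associative algebra. On
\be
a~=~e_{12}+e_{13}~,\qquad\qquad b~=~e_{21}-e_{31}~, \label{test}
\ee
which satisfy $a^2=b^2=ab=0$ and have zero diagonal, $\Pi$ takes the value
$\pm(\psi^\pm_{12}-\psi^\pm_{13})$. These differences and their permutations
determine the skewsymmetric matrix $\psi^\pm$. Since $E_1,\ldots,E_{N-1}$ are
generically independent in $\cQ$, the $\beta_{ij}$ are determined too. Thus the
coefficients in \eq{normal} are unique. It follows that they are regular
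functions on $\Lambda$, and that $\psi_{ij}^\pm$ is covariant under
permutations of the eigenvalues.

\subsection{\sf A Dynamical Yang--Baxter Equation}
\label{s:dyb}

\noi
Fix one of the two flags and write $\psi=\psi^\pm$. Put
$K_{ijk}=\psi_{ij}\psi_{jk}+\psi_{jk}\psi_{ki}+\psi_{ki}\psi_{ij}$, which is
symmetric in its indices. We claim that there is a function $K(\lambda)$ such
that, for distinct $i,j,k,l$,
\be
K_{ijk}=K~,\qquad(\cD_k-\cD_l)\psi_{ij}=0~,\qquad
(\cD_i-\cD_k)\psi_{ij}=-(\psi_{ij}^2+K)~. \label{dyb}
\ee
This is the classical dynamical Yang--Baxter equation \cite{ev} in the
variables $\int d\lambda_i/\lambda_i^{p-1}$. The point to be proved is that it
is {\em necessary}.

\noi
The Jacobi identity says that the Schouten square of $\Pi$ vanishes on
covectors at points of $Z^\circ\cap U$ that annihilate the diagonal $\fh$. Take
covectors $a,b,c$ at one point of the chosen flag variety, where $a$ and $b$
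have zero diagonal. Choose the other flag generic, so that $\fh$ acts freely on
it, and add to $c$ a covector on that factor with the opposite diagonal. The
Schouten square consists of the squares of $r^+$ and $r^-$, and of the products
of $E_k$ with the $\cD_k$-derivatives of the last three terms in \eq{normal}.
On our triple only the terms with the chosen $\psi$ survive. In the cyclic sum
of $\{\{f_1,f_2\},f_3\}$, the second derivatives of $f_1$ combine into
$\sum\psi_{ij}\psi_{kl}\,([e_{kl},e_{ij}]^\pm f_1)\,b_{ji}c_{lk}$, and similarly
for $f_2$ and $f_3$. For either sign the result is
\be
\sum_{i,j,k}K_{ijk}\,a_{ij}(b_{jk}c_{ki}-c_{jk}b_{ki})
-\sum_{i,j,k}(\cD_k\psi_{ij})\,a_{ij}b_{ji}c_{kk}~=~0~, \label{jac}
\ee
where coinciding indices are included, with $K_{iij}=-\psi_{ij}^2$.

\noi
First take $a=e_{12}$, $b=e_{23}+e_{24}$ and $c=e_{31}-e_{41}$. The only
non-zero products of two of them are $ab$ and $ca$, so the triple is allowed.
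Eq.~\eqref{jac} gives $K_{123}=K_{124}$. By permuting indices, all $K_{ijk}$
with distinct indices have a common value $K$.

\noi
Since $\la a,[b,c]\ra=0$ on a nilradical, we may replace $K_{ijk}$ by
$K_{ijk}-K$ in \eq{jac}. It becomes
\be
\sum_{i\neq j}a_{ij}b_{ji}\la M_{ij},c\ra=0~,\qquad
M_{ij}:=\sum_k(\cD_k\psi_{ij})e_{kk}+(\psi_{ij}^2+K)(e_{ii}-e_{jj})=-M_{ji}~.
\ee
With $a,b$ from \eq{test} this reads $\la M_{12}-M_{13},c\ra=0$. We make two
choices of $c=vw^T$ with $w^Tv=0$:
\begin{itemize}
\item $v=(0,1,-1,1,\ldots,1)^T$. Then $ac=bc=0$, so the triple is allowed. The
diagonal of $c$ is any traceless diagonal matrix with $c_{11}=0$.
\item $v=e_1+e_4$ and $w=e_1-e_4$. Then $ac=cb=0$, so the triple is allowed.
The diagonal of $c$ is $e_{11}-e_{44}$.
\end{itemize}
Hence $M_{12}\equiv M_{13}$ modulo the identity, and likewise for any three
distinct indices. Therefore
$M_{12}\equiv M_{13}\equiv M_{23}\equiv M_{21}=-M_{12}$. So each $M_{ij}$ is a
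multiple of the identity, which is the rest of \eq{dyb}.

\subsection{\sf Rational Solutions}
\label{s:rat}

\noi
We solve \eq{dyb} under the condition that $\psi_{ij}$ has poles only where two
eigenvalues coincide. Regard $\psi_{12}$ as a function of $x=\lambda_3$ and
$y=\lambda_4$, with the other eigenvalues fixed and non-zero. It is annihilated
by $x^{p-1}\partial_x-y^{p-1}\partial_y$, so this field is tangent to its polar
divisor. But the field is not tangent to the line $x=y$, nor to a line on which
$x$ or $y$ is a non-zero constant. Thus $\psi_{12}$ is a polynomial in $x,y$.
Along a trajectory, $x^{2-p}$ and $y^{2-p}$ are linear in the complex time, so
$(x,y)\to(0,0)$ as the time tends to infinity. The polynomial is therefore
constant.

\noi
By permutation covariance, $\psi_{ij}=\psi(\lambda_i,\lambda_j)$ for one
skewsymmetric rational function $\psi$. Each eigenvalue is absent from some
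$K_{ijk}$, so $K$ is a constant, and
\be
x^{p-1}\,\partial_x\psi(x,y)~=~-\big(\psi(x,y)^2+K\big)~.
\ee
Suppose that $K=-\kappa^2\neq0$. Skewsymmetry excludes $\psi=\pm\kappa$. The
rational function $(\psi-\kappa)/(\psi+\kappa)$ then has the logarithmic
$x$-derivative $-2\kappa\,x^{1-p}$, which is impossible, because this pole is
not simple. Hence $K=0$, and by skewsymmetry
\be
\psi~=~0\qquad\quad{\rm or}\qquad\quad
\psi(x,y)~=~\frac{(p-2)\,(xy)^{p-2}}{x^{p-2}-y^{p-2}}~. \label{psi}
\ee

\noi
We claim that $\psi=0$ contradicts the polynomiality of $\pi$. Consider
$\psi^-$; for $\psi^+$, replace the entry $(N,1)$ by $(1,N)$ below. The numbers
$m_i=(\hat e_{ii})_{N1}=g_{Ni}(g^{-1})_{i1}$ depend, up to a common factor,
only on the flag $B_+g$. So the gauge invariant function
\be
\Phi~:=~\frac{(u^2)_{N1}}{u_{N1}}~=~\frac{\sum_i\lambda_i^2m_i}{\sum_i\lambda_im_i}
\ee
lives on $F_-\times\Lambda$, and $E_i\Phi=0$. One also has
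$E_iu_{11}=[P_+\hat e_{ii},u]_{11}=(\lambda_i-u_{11})(\hat e_{ii})_{11}$. If
$\psi^-=0$, \eq{normal} gives
\be
\{u_{11},\Phi\}~=~\frac1{u_{N1}}\sum_i\lambda_i^{p-1}(\lambda_i-u_{11})
(2\lambda_i-\Phi)\,
\frac{{\rm adj}(\lambda_i-u)_{11}\;{\rm adj}(\lambda_i-u)_{N1}}
{\prod_{k\neq i}(\lambda_i-\lambda_k)^2}~, \label{pole}
\ee
where ${\rm adj}$ is the adjugate matrix. Let $u$ tend to a matrix $u_0$ that
has one $2\times2$ Jordan block, with eigenvalue $z\neq0$, and otherwise simple
eigenvalues. Choose it generically in its conjugacy class, so that
\be
(z-u_0)_{11}~,\quad{\rm adj}(z-u_0)_{11}~,\quad(u_0)_{N1}~,\quad
(2zu_0-u_0^2)_{N1}~,\quad{\rm adj}(z-u_0)_{N1} \label{five}
\ee
are all non-zero. This is possible because none of the matrices involved is
scalar. If $\lambda_1,\lambda_2\to z$, the terms $i=1$ and $i=2$ of \eq{pole},
multiplied by $(\lambda_1-\lambda_2)^2$, have the same non-zero limit. The
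other terms stay bounded. But the left hand side is regular at $u_0$, which is
a contradiction.

\noi
So the second alternative in \eq{psi} must hold. For $p\geq4$ it has a pole at
$x=\zeta y$, where $\zeta^{p-2}=1$ and $\zeta\neq1$, and this is forbidden.
Hence there is no gauge invariant $p$'th Poisson structure with $p\geq4$.

\subsection{\sf 3rd Poisson Bracket}

\noi
For $p=3$ we get $\psi^\pm=xy/(x-y)$, as for $\pi_{R3}$. The image of
$\delta_\lambda$ in $\wedge^2\cQ$ is thus a combination of the $E_i\wedge E_j$.
Subtract this combination and apply the extension principle successively to the
other two quotients in \eq{filt}. Invariant sections of $\cQ$ are combinations
of the $E_i$, and regular functions on $U$ are constant. Note also that
$\sum_iE_i=D_{P_+{\bf 1}}$ is a gauge field. So $\delta$ is a combination of
wedge products of
\be
X_1,\ldots,X_{N-1}~,\qquad D_{h_1},\ldots,D_{h_{N-1}}~, \label{fields}
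\ee
with coefficients that are rational functions of $H_1,\ldots,H_N$.

\noi
These coefficients are polynomial. To see this, choose for any characteristic
polynomial a matrix $u$ for which both $e_1$ and $e_N$ are cyclic vectors. The
map $(H_1,\ldots,H_N)$ is a submersion at $u$, so it suffices to show that the
fields \eqref{fields} are independent there. A relation has the form
$[P_+q(u)+d,u]=0$, where $d$ is diagonal, $q(0)=0$ and $\deg q<N$. Then
$P_+q(u)+d$ and $P_-q(u)-d$ both commute with $u$, and each has a cyclic vector
of $u$ as an eigenvector. So both are scalar, whence $q=0$ and $d\equiv0$.

\noi
Since $X_n$ has degree $n+1$, an ambiguity of degree at most three now reads
$X_1\wedge D_d+\pi_\omega+H_1\pi_{\omega'}$, with
$\omega,\omega'\in\wedge^2\fh$. The fields \eqref{fields} commute, and they
preserve $\pi_{R3}$ and $H_1$. The Schouten square of $\pi$ is therefore
$\pm2X_2\wedge\pi_{\omega'}$, which vanishes if and only if $\omega'=0$. This
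proves Result C.

\subsection{\sf Brackets without Gauge Invariance}
\label{s:weights}

\noi
Let $N\geq6$, and decompose an ambiguity into gauge weights,
$\delta=\sum_\mu\delta^\mu$. We claim that $\delta^\mu$ and $\delta^{-\mu}$
cannot both be non-zero if $\mu\neq0$.

\noi
Suppose that they are, and fix a generic $\lambda$. Take non-zero components
$s,s'$ of their leading terms in the filtration \eqref{filt}. These are
sections of $\wedge^i\cQ\otimes\cL$ and $\wedge^j\cQ\otimes\cL^{-1}$ over
$Z^\circ\cap U$, where $i,j\leq2$, and $\cL$ is the line bundle associated with
$G\to Z^\circ$ and $\mu$. It is non-trivial, because a regular function on $G$
without zeros is constant. Extend $\cL$ to $Z$, twisting by the components of
$Z\setminus Z^\circ$ so that $s$ has neither a zero nor a pole along any of
them. The product $s\otimes s'$ has gauge weight zero and is invariant under
the flows, so it extends to $U$. Hence both $s$ and $s'$ are regular on $U$.

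\noi
The bundle $\cL$ is non-trivial on one of the two factors $F$ of $Z$. Restrict
to a generic slice $F\times\{{\rm point}\}$. It lies in $U$, the sections
$s,s'$ remain non-zero, and $\cQ$ becomes the sum of $\cT_F$ and a trivial
bundle. This contradicts Appendix~\ref{a:pos}, and the claim follows.

\noi
For a $p$'th Poisson structure, the weight zero part of the Jacobi identity is
therefore just the Jacobi identity for $\pi_{Rp}+\delta^0$. This bivector would
be a gauge invariant $p$'th Poisson structure, and for $p\geq4$ there is none.
This proves Result D for $6\leq N<\infty$.

\section{\sf The Infinite Lattice}
\label{s:inf}

\noi
Let $\pi$ be a $p$'th Poisson structure for $N=\infty$. For a finite interval
$J$, let $\pi^J$ consist of the components with all indices in $J$, restricted
to $\cA_J$. The flows and $\pi_{Rp}$ truncate to those of the finite lattice
$J$, with the truncated matrix $\nu$, and $\pi^J$ satisfies \eq{ham}. We do not
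know beforehand that $\pi^J$ is Poisson.

\noi
However, $\pi^J-\pi^J_{Rp}$ is an ambiguity. For $u\in\cA_J$ and $i,j\in J$,
gauge covariance shows that $\partial(X_n)_{ij}/\partial u_{kl}$ vanishes
unless $k,l\in J$ or $k=l$. For $k=l\notin J$ and $n\geq2$ it vanishes as well,
since $(u+\epsilon e_{kk})^n=u^n+\epsilon^ne_{kk}$. So the invariance of $\pi$
under $X_n$ implies that of $\pi^J$. Furthermore, by the finiteness condition,
the Jacobi identities of $\pi$ with indices in $J$ at points of $\cA_J$
coincide with those of $\pi^{J'}$ for all large $J'\supset J$. We call them the
$J$-identities.

\begin{itemize}
\item \underline{Results A and B:}
Section~\ref{s:two} gives $\pi^J=\pi_{R1}^J$ or
$\pi^J=\pi_{R2}^J+\pi_{\Omega^J}$, respectively. By uniqueness, the forms
$\Omega^J$ are the restrictions of a single $\Omega$ of the type
\eqref{omega}. Its values $\Omega a$ are banded matrices, so \eq{cyb} and the
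finiteness condition make sense. The $J$-identities are then \eq{jacom} on
$\cA_J$, and together they are equivalent to \eq{cyb}. Compatibility is
inherited from the truncations in the same way, and Section~\ref{s:loc} applies
unchanged.

\item \underline{Results C and D:}
Let $\pi'$ be the gauge invariant part of $\pi^{J'}$, with $|J'|\geq6$. By
Section~\ref{s:weights}, it also satisfies the $J$-identities. For $u\in\cA_J$
and $i,j\in J$, the component $\pi'_{ij,kl}(u)$ vanishes unless $k,l\in J$ or
$k=l$. Let $k=l\notin J$. For generic $\epsilon$, the matrix $e_{kk}$ is a
polynomial in $u+\epsilon e_{kk}$ without constant term, so \eq{ham} gives
\be
\pi'_{ij,kk}(u+\epsilon e_{kk})~=~\epsilon^{p-1}\,[P_+e_{kk},u]_{ij}~,
\ee
which vanishes at $\epsilon=0$. Hence the gauge invariant part of $\pi^J$ is a
$p$'th Poisson structure on $J$. For $p\geq4$ and $|J|\geq4$ this is
impossible. For $p=3$ and gauge invariant $\pi$, each $\pi^J$ has the form
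\eqref{cubic}, and the data for different $J$ agree by uniqueness. Conversely,
\eq{cubic} is Poisson because all its truncations are.
\end{itemize}

\appendix

\section{\sf The Kupershmidt Reduction}
\label{a:kup}

\noi
Here we prove the last statement of Result D. For $\nu_i\equiv1$ one may impose
the constraints $u_{i,i+1}=1$ and $u_{ij}=0$ for $j>i+1$ \cite{kup}. On
$N<\infty$ sites this is the full Kostant--Toda lattice. Let $\pi$ be a
polynomial Poisson bracket on this affine space that satisfies \eq{ham}, with
$N,p\geq4$. It need not come from a bracket on $\cA$.

\noi
Normalize the eigenvectors to have first component one. Their $k$'th component
is then a monic polynomial of degree $k-1$ in the eigenvalue. So $g=nV$, where
$V_{ki}=\lambda_i^{k-1}$ and $n$ is an arbitrary lower unipotent matrix. The
flag $B_+g$ identifies each isospectral set with an open cell in $F_-$, and the
flows are generated by $E_i=-e_{ii}^-$, cf.\ Ref.~\cite{efs}.

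\noi
In these coordinates, $\pi-\sum_iE_i\wedge\cD_i$ is a family of $\fh$-invariant
regular bivectors on the cells. The complement of a cell consists of $N-1$
irreducible divisors, given by the lower right minors of $gV^{-1}$. Each minor
is a linear form in the Pl\"ucker coordinates of $g$. Up to sign, its
coefficients are Vandermonde determinants divided by $\det V$, so they are all
non-zero. Hence none of the divisors is $T$-invariant, and the bivectors extend
to $F_-$. By Appendix~\ref{a:biv}, $\pi$ has the form \eqref{normal} without
$r^+$.

\noi
Sections~\ref{s:dyb} and \ref{s:rat} now apply, provided that the five entries
\eqref{five} can be made non-zero within the constraints. Take $u_0=nCn^{-1}$,
where $C$ is a companion matrix with a double eigenvalue $z$. For non-scalar
$Y$, the entry $(nYn^{-1})_{N1}$ is generically non-zero, because conjugation
by $B_+$ only rescales it and the cosets $B_+n$ fill a dense subset of $G$. The
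entry $(nYn^{-1})_{11}=\sum_kY_{1k}(n^{-1})_{k1}$ is generically non-zero if
the first row of $Y$ is non-zero. This holds in both cases needed, since
$(z-C)_{12}=-1$ and ${\rm adj}(z-C)_{1N}=1$. So $\pi$ does not exist.

\section{\sf Three Auxiliary Facts}
\label{a:aux}

\subsection{\sf Matrices with Zero Diagonal}
\label{a:hollow}

\noi
{\em Let $m\in\{2,3\}$ and $n\geq m$. A generic $m$-tuple of traceless
$n\times n$ matrices is simultaneously conjugate to a tuple with zero
diagonals.}

\noi
It suffices to find a tuple $a^1,\ldots,a^m$ with zero diagonals at which the
conjugation map is a submersion. This means that $\sum_s[d^s,a^s]=0$, with
diagonal $d^s$, forces all $d^s$ to be scalar. Put $v_i=(d^s_{ii})_s\in\C^m$.
The equation says that $v_i-v_j$ is orthogonal to both $(a^s_{ij})_s$ and
$(a^s_{ji})_s$. For $m=2$ and a generic tuple this gives $v_i=v_j$. For $m=3$
it places the differences $v_i-v_j$, $v_j-v_k$ and $v_k-v_i$ on three
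independent lines. Their sum is zero, so they vanish.

\subsection{\sf Bivectors on the Flag Variety}
\label{a:biv}

\noi
{\em For $N\geq4$, the map $\wedge^2\fg\to H^0(F,\wedge^2\cT_F)$ is an
isomorphism, where $F$ is the variety of full flags.}

\noi
This is a standard Frobenius reciprocity computation. Write $F=G/B_-$. The
multiplicity of the module with highest weight $\gamma=(\gamma_1,\ldots,
\gamma_N)$ is at most the dimension of the space of vectors of weight $\gamma$
in $\wedge^2(\fg/{\mathfrak b}_-)$ that are annihilated by $e_{i+1,i}$ whenever
$\gamma_i=\gamma_{i+1}$. Four dominant weights occur.
\begin{itemize}
\item The weights $(2,0,\ldots,0,-1,-1)$ and $(1,1,0,\ldots,0,-2)$ have
one-dimensional weight spaces.
\item For $(1,0,\ldots,0,-1)$ the vectors are
$\sum_{1<k<N}c_k\,e_{1k}\wedge e_{kN}$. The conditions with $1<i<N-1$ make all
$c_k$ equal.
\item For $(1,1,0,\ldots,0,-1,-1)$ the vectors are
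$c\,e_{1,N-1}\wedge e_{2N}+c'\,e_{1N}\wedge e_{2,N-1}$. The condition $i=1$
gives $c=c'$, and $i=N-1$ gives $c=-c'$.
\end{itemize}
So at most the three summands of \eq{wedge} occur, each once. Their highest
weight vectors in $\wedge^2\fg$ have non-zero images in
$\wedge^2(\fg/{\mathfrak b}_-)$, so the map is also injective.

\subsection{\sf Opposite Twists}
\label{a:pos}

\noi
{\em Let $N\geq6$ and $i,j\leq2$, and let $\cL_\gamma$ be the line bundle on
$F$ with weight $\gamma$. If $\wedge^i\cT_F\otimes\cL_\gamma$ and
$\wedge^j\cT_F\otimes\cL_{-\gamma}$ both have non-zero sections, then
$\gamma=0$.}

\noi
For a set $S$ of simple roots, let $\cT_S\subset\cT_F$ be tangent to the fibres
of the map that forgets the corresponding subspaces of the flag. The quotient
$\cT_F/\cT_S$ is trivial on these fibres. The bundle $\cT_S$ is filtered by the
$\cL_\beta$, where $\beta$ runs over the positive roots supported on $S$. For
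$S=\{\alpha\}$ the fibres are lines, on which $\cL_\gamma$ has degree
$(\gamma,\alpha)$. In particular, only dominant line bundles have non-zero
sections.

\noi
We first show that $\gamma+\sigma$ is dominant for a non-negative combination
$\sigma$ of at most two simple roots. If $\gamma$ is not dominant, choose a
simple root with $(\gamma,\alpha)<0$. The image of the section in
$\wedge^i(\cT_F/\cT_\alpha)\otimes\cL_\gamma$ vanishes on every $\alpha$-line.
So $i\geq1$, and we have a non-zero section of
$\wedge^{i-1}(\cT_F/\cT_\alpha)\otimes\cL_{\gamma+\alpha}$. If $\gamma+\alpha$
is not dominant, then $i=2$. Choose a simple root with
$(\gamma+\alpha,\alpha')<0$. The same argument places the section in
$(\cT_{\{\alpha,\alpha'\}}/\cT_\alpha)\otimes\cL_{\gamma+\alpha}$. Then
$\gamma+\alpha+\beta$ is dominant for a positive root $\beta$ supported on
$\{\alpha,\alpha'\}$, as required.

\noi
Likewise $-\gamma+\sigma'$ is dominant. So $\sigma+\sigma'$ is dominant, and it
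involves at most four of the $N-1\geq5$ simple roots. If it were non-zero, it
would have a negative product with a simple root outside its support and
adjacent to it. Hence $\sigma=\sigma'=0$. Both $\gamma$ and $-\gamma$ are then
dominant, so $\gamma=0$.

\section{\sf Example: Two Lattice Sites}
\label{a:22}

\noi
By \eq{comm}, the Schouten square of \eq{rpeig} contains no factor
$\partial_i$. It is thus a trivector tangent to the conjugacy classes. For
$N=2$ these classes have dimension two, so the trivector vanishes. On
${\rm Mat}_{2\times2}(\C)$, the bivector $\pi_{Rp}$ is therefore a $p$'th
Poisson structure for every $p$ and every $\nu$. Result D cannot hold without a
lower bound on $N$.

\end{document}
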